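\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}

\title{Genuine deformations of compact Euclidean submanifolds:\\ the range of Sacksteder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Sacksteder, Dajczer--Gromoll and Florit--Guimar\~aes, two isometric immersions of a compact manifold $M^n$ with codimensions $p+q<\min\{5,n\}$ are, along an open dense subset, restrictions of isometric maps of a manifold of larger dimension. We prove that this global rigidity fails for all $p,q\geq 2$ with $5\leq p+q<n$, even for embedded spheres of arbitrarily large dimension. The obstruction cannot be seen in Taylor series. It comes from an ill-posed Cauchy problem for a Darboux-Manakov-Zakharov system with complex conjugate directions. We also give compact analytic genuine pairs whenever $p+q=n$. Thus the bound $\min\{5,n\}$ is optimal in every dimension.
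\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Genuine rigidity, compact submanifolds, Darboux-Manakov-Zakharov systems, ill-posed problems.}

\section{Introduction}

Sbrana \cite{Sb} and Cartan \cite{Ca} described the Euclidean hypersurfaces of dimension $n\geq3$ that are locally deformable. Compactness removes their deformations: by Sacksteder's theorem \cite{Sa}, two isometric immersions of a compact $M^n$ in $\R^{n+1}$ are locally congruent on an open dense subset. Dajczer and Gromoll \cite{DG} found the counterpart of this result in codimension two.

In higher codimension congruence is too much to ask, since a submanifold inherits the deformations of any larger one that contains it. This led to the genuine rigidity of Dajczer and Florit \cite{DF}, and to its singular version \cite{FG}. Two isometric immersions $f:M^n\to\R^{n+p}$ and $g:M^n\to\R^{n+q}$ \emph{singularly extend isometrically} if $M^n$ embeds in a manifold $N$ of larger dimension, and $f,g$ extend to smooth maps of $N$ that induce the same metric and are immersions on $N\setminus M$. The pair is \emph{strongly genuine} if it does not extend in this way on any open subset. We call $f$ \emph{singularly genuinely rigid} in $\R^{n+q}$ if, for every $g$, the pair extends locally along an open dense subset. The following result of Florit and Guimar\~aes contains the two global theorems above.

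\begin{thm}[{\cite[Theorem 1 and Corollary 2]{FG}}]\label{FGthm}
Let $M^n$ be compact and $p+q<n$. On each component of an open dense subset, $f$ and $g$ either singularly extend isometrically or have common rulings of dimension $d\geq n-p-q+3$. If moreover $p+q<5$, then $f$ is singularly genuinely rigid in $\R^{n+q}$.
\end{thm}

The basic question left open is whether compact submanifolds are singularly genuinely rigid in the whole range $p+q<n$. There are good reasons to expect this. The number $5$ enters the proof only to make the rulings have codimension at most one. The local theory in \cite{FG} needs no restriction of this kind. Finally, the answer is affirmative for real analytic immersions, since a compact analytic submanifold contains no segment.

Our main result shows that the answer is negative as soon as $p+q=5$, however large the dimension.

\begin{thm}\label{main}
Let $p,q\geq2$ and $5\leq p+q<n$. There are a smooth Riemannian metric on $S^n$ and smooth isometric embeddings $f:S^n\to\R^{n+p}$ and $g:S^n\to\R^{n+q}$ whose restrictions to a nonempty open subset $U$ form a strongly genuine pair. The maximal common rulings on $U$ have dimension exactly $n-p-q+3$, and $\operatorname{vol}(U)/\operatorname{vol}(S^n)$ can be taken arbitrarily close to $1$.
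\end{thm}

In particular, the estimate for $d$ in Theorem \ref{FGthm} is attained for all these $p,q,n$. The set $U$ can never be dense, because $f$ is not ruled near a point at maximal distance from the origin.

The other bound, $p+q<n$, is also sharp, and here the failure is analytic and takes place on the whole manifold. This is a much simpler fact, which we deduce from the compact Bonnet pairs of \cite{BHS}.

\begin{thm}\label{critical}
Let $1\leq p<n$ and $p+q\geq n$. The torus $T^n$ has a real analytic metric with a strongly genuine pair of real analytic isometric immersions in $\R^{n+p}$ and $\R^{n+q}$.
\end{thm}

Hence there is no $n\geq 2$ for which $\min\{5,n\}$ can be increased. Outside codimension one, the three theorems give the exact range.

\begin{cor}
Let $2\leq p\leq q$ and $p<n$. All compact $n$-dimensional submanifolds of $\R^{n+p}$ are singularly genuinely rigid in $\R^{n+q}$ if and only if $p=q=2$ and $n\geq5$.
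\end{cor}

We do not decide the case $p=1$, $4\leq q\leq n-2$.

The starting point for Theorem \ref{main} is the work of Guajardo \cite{Gu}, who extended the Sbrana-Cartan classification to generic hypersurfaces of rank $r+1$ deformed in codimension $r$. These pairs carry conjugate directions, possibly complex, governed by a Darboux-Manakov-Zakharov (DMZ) system. Our building blocks have the structure that appears there for $r=2$, with one real and two complex conjugate directions. Near the model that we use, an analytic hypersurface of a block lies in exactly one other block, much as the examples of \cite{DFT} are intersections of two flat hypersurfaces. We move the hypersurface inside one block, pass to the other, and repeat this infinitely many times. The limit is smooth and lies in no block. The whole zigzag is then placed inside a compact manifold.

The main difficulty is to exclude \emph{every} smooth extension of the limit, including the singular ones. Complex characteristics are known to make a Cauchy problem unstable, by work of Lax \cite{La} in the linear case and of M\'etivier \cite{Me} in the nonlinear one. Instability alone does not give nonexistence. The DMZ system supplies what is missing, namely a H\"older estimate for solutions with a prescribed bound, in the sense of John \cite{Jo}.

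Section \ref{prelim} translates the problem into one about isotropic maps and presents the model. Section \ref{extension} studies the extension problem near the model. Theorems \ref{main} and \ref{critical} are proved in Sections \ref{compact} and \ref{crit}. Two analytic lemmas are left to the Appendix.

\section{Preliminaries}\label{prelim}

All maps are smooth, and subscripts on maps denote partial derivatives unless they index a sequence or a frame. Inner products and differentials are extended to complexifications by $\C$-linearity.

\subsection{Isotropic maps and flat bilinear forms}

It is convenient to regard a pair of isometric immersions as a single map.

Let $\R^{a,b}$ be $\R^a\times\R^b$ with the quadratic form $|x|^2-|y|^2$. A map $F=(f,g)$ into $\R^{a,b}$ is \emph{isotropic} if $\la dF,dF\ra=0$. This means that $f$ and $g$ induce the same metric, and then $df$, $dg$ and $dF$ have the same kernel. Thus pairs of isometric immersions are the same as isotropic immersions.

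A \emph{singular extension} of $F$ over an open set $U$ is an isotropic map $\Phi(u,s)$, defined near $U\times\{0\}$ in $U\times\R$, that equals $F$ for $s=0$ and is an immersion for $s\neq0$. An extension with more variables restricts locally to one with a single extra variable. So $F$ is strongly genuine if and only if it has no singular extension over any nonempty open set.

For isotropic $F$, the formula for the Christoffel symbols gives the first identity below, and the second follows by differentiation:
\begin{equation}\label{flat}
\la F_{ab},F_c\ra=0,\qquad \la F_{ab},F_{cd}\ra=-\la F_{abd},F_c\ra .
\end{equation}
Hence $\la F_{ab},F_{cd}\ra$ is symmetric in all four indices. If $F$ is an immersion, let $T$ be the image of $dF$, and set
$$W=T^\perp/T,\qquad \beta(Y,Z)=YZF \bmod T .$$
Then $W$ is the sum of the normal bundles of $f$ and $g$, and $\beta=\alpha^f\oplus\alpha^g$ is the usual flat bilinear form of the pair \cite{Mo,DF}. We write $\mathcal S(\beta)$ for the span of its values. The next observation is taken from \cite{FG}.

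\begin{lema}\label{definite}
If $\mathcal S(\beta)^\perp\subseteq W$ has no nonzero null vector at a dense set of points, then $F$ is strongly genuine.
\end{lema}
\begin{proof}
Let $\Phi$ be a singular extension. Any limit of the images of $d\Phi_{(u,s)}$ as $s\to0$ is an isotropic subspace that strictly contains $T$. By \eqref{flat}, it is orthogonal to the second derivatives of $F$ at $u$.
\end{proof}

\begin{lema}\label{cylinder}
If $G$ is a strongly genuine isotropic immersion in a space $V$, then so is the cylinder $(u,y)\mapsto (G(u),y,y)\in V\oplus\R^{d,d}$.
\end{lema}
\begin{proof}
Let $\Xi(u,y,s)=(\Xi^1,a+b,a-b)$ be a singular extension of the cylinder. Since $a=y$ for $s=0$, we may use $(u,a,s)$ as local coordinates and assume that $a=y$. Then $\Xi^1$ is isotropic on each slice $y=y_0$. If $v$ is tangent to the slice and $d\Xi^1(v)=0$, then
$$0=\la d\Xi(v),d\Xi(\partial_{y_j})\ra=2\,db^j(v)\quad\text{for all }j.$$
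So $d\Xi(v)=0$, which forces $v=0$ where $s\neq0$. Thus the slice is a singular extension of $G$.
\end{proof}

\subsection{The model}\label{model}

We now introduce the isotropic immersion that will be perturbed.

Give $\R^3$ and $\C^3$ the bilinear form $a\cdot a=a_1^2-a_2^2-a_3^2$. The helix $\gamma(x)=(x,\cos x,\sin x)$ satisfies $\gamma'\cdot\gamma'=0$ and $\gamma''\cdot\gamma''=-1$. Let $V_0=\R^3\oplus\C^3$, with the quadratic form $a\cdot a+2\operatorname{Re}(b\cdot b)$ of signature $(4,5)$. For $z=u_1+\ii u_2$ set
$$\Psi_0(z,t)=\big(\gamma(t-z-\bar z),\gamma(z)\big),\qquad F_0(z)=\Psi_0(z,0).$$
The complexification of $V_0$ is the orthogonal sum of three copies of $\C^3$, in which $\Psi_0=(\gamma(t-z-\bar z),\gamma(z),\gamma(\bar z))$. So $\Psi_0$ is an isotropic immersion.

In proving Theorem \ref{main} we may assume that $p\geq2$ and $q\geq3$. Put
$$k=p+q-3,\qquad V=V_0\oplus(\R^{2,1})^{p-2}\oplus(\R^{1,2})^{q-3}\cong\R^{k+p,k+q}.$$
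Here each added factor is $\R^3$ with the form $\mp a\cdot a$, and $\dim V=3k+3$. For a map $F$ with values in $V_0$ we write
$$\hat F=(F,\gamma(u_3),\ldots,\gamma(u_k)),\qquad u=(u_1,\ldots,u_k).$$
The essential case is $p+q=5$, where $k=2$ and the hats can be ignored.

Let $P:V\to\R^{k+1}$ be the linear map, involving only the first coordinate of each factor, for which $P\hat\Psi_0(u,t)=(u,t)$. Let $e=(0,\ldots,0,1)\in\R^{k+1}$. The form $\beta$ of $\hat\Psi_0$ is diagonal in the frame
\begin{equation}\label{modelframe}
E_0=\partial_t,\quad E_1=\partial_t+\partial_z,\quad E_2=\partial_t+\partial_{\bar z},\quad E_j=\partial_{u_j}\ \ (3\leq j\leq k).
\end{equation}
The vectors $\beta(E_i,E_i)$ are the $k+1$ copies of $\gamma''$, and they form an orthogonal basis of $W\otimes\C$ with squares $\pm1$.

\section{The extension problem}\label{extension}

The goal of this section is Proposition \ref{unstable}: an isotropic surface near $F_0$ can be extended in only two directions, and a small oscillation in either of them obstructs the other.

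\subsection{Reduction to a Cauchy problem}

Consider the $k+1$ pairs $I=\{(1,1),(1,2),(2,2),(3,3),\ldots,(k,k)\}$. For an isotropic immersion $G(u_1,\ldots,u_k)$ in $V$, let $S\subseteq T^\perp$ be the span of the $G_{ab}$ with $(a,b)\in I$. We claim that $G=\hat F_0$ has the following properties at the origin:
\begin{enumerate}
\item[(a)] $S$ is non-degenerate of dimension $k+1$;
\item[(b)] exactly two isotropic $(k+1)$-dimensional subspaces $\Lambda^\pm$ contain $T$ and are orthogonal to $S$;
\item[(c)] $P$ is injective on both $\Lambda^\pm$, and $e\notin P(T)$.
\end{enumerate}
Indeed, $S\otimes\C$ is spanned by the copies of $\gamma''$, which gives (a). Hence $(T\oplus S)^\perp/T$ is a non-degenerate plane, and the subspaces in (b) correspond to its null lines. One of them is the image $\Lambda^+$ of $d\hat\Psi_0$. The last component of $P$ is $\la \mathbf n,\cdot\ra$, where $\mathbf n=((1,0,0),(1,0,0))\in V_0$ has square $3$. It vanishes on $T\oplus S$ but not on $\Lambda^+$. So the reflection in $\mathbf n^\perp$ takes $\Lambda^+$ to a second such subspace $\Lambda^-$. This proves (b). Since $P(T)=\R^k\times\{0\}$, it also proves (c).

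These properties are open. Fix a small neighborhood $\mathcal O$ of this $2$-jet in which they hold for isotropic maps, and call an isotropic $G$ \emph{admissible} if its $2$-jets lie in $\mathcal O$. Let $\zeta^\pm\in\Lambda^\pm$ be given by $P\zeta^\pm=e$. They represent distinct null lines of a Lorentzian plane, so $\la\zeta^+,\zeta^-\ra\neq0$. As $(\Lambda^\pm\oplus S)^\perp=\Lambda^\pm$, the map
\begin{equation}\label{iso}
V\ni v\longmapsto\big(\la v,G_a\ra_{1\leq a\leq k},\ \la v,\zeta^\pm\ra,\ \la v,G_{ab}\ra_{(a,b)\in I},\ Pv\big)
\end{equation}
is an isomorphism. Up to a factor $2$, it is the linearization of the equations $\la\zeta,G_a\ra=\la\zeta,\zeta\ra=\la\zeta,G_{ab}\ra=0$, $P\zeta=e$. Hence $\zeta^\pm$ are given by analytic functions on $\mathcal O$.

\begin{defn}
A \emph{normal extension of sign} $\sigma\in\{+,-\}$ of an admissible $G$ is an isotropic map $\Psi(u,t)$ such that
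$$\Psi(u,0)=G(u),\qquad \Psi_t(u,0)=\zeta^\sigma(u),\qquad P\Psi(u,t)=PG(u)+te .$$
It may be defined on only one side of $t=0$, in which case it is smooth up to the boundary.
\end{defn}

The next lemma is Janet's argument \cite{Ja}, applied to the zero metric.

\begin{lema}\label{cauchy}
{\rm(i)} Each derivative at $(u,0)$ of a normal extension of sign $\sigma$ is a fixed analytic function of a finite jet of $G$ at $u$.

{\rm(ii)} Let $F$ be an isotropic surface in $V_0$, analytic near a closed disc, with $\hat F$ admissible. Then $F$ has analytic two-sided extensions $\Psi^\pm(z,t)\in V_0$ over that disc such that $\hat\Psi^\pm$ are normal extensions of $\hat F$ of signs $\pm$.
\end{lema}
\begin{proof}
By \eqref{flat}, a normal extension satisfies
\begin{equation}\label{CK}
\la\Psi_{tt},\Psi_a\ra=\la\Psi_{tt},\Psi_t\ra=0,\qquad
\la\Psi_{tt},\Psi_{ab}\ra=\la\Psi_{at},\Psi_{bt}\ra\ \text{ for }(a,b)\in I,\qquad P\Psi_{tt}=0 .
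\end{equation}
By \eqref{iso}, near $t=0$ this expresses $\Psi_{tt}$ as an analytic function of $\Psi_a,\Psi_t,\Psi_{ab},\Psi_{at}$. Induction on the number of $t$-derivatives gives (i).

For (ii), take $k=2$ and solve \eqref{CK} with data $(F,\zeta^\pm)$ by the Cauchy-Kovalevskaya theorem. The first equations show that $\la\Psi_t,\Psi_t\ra$, and then $\la\Psi_t,\Psi_a\ra$, do not depend on $t$. So they vanish. It follows that
$$\partial_t\la\Psi_a,\Psi_b\ra=-2\la\Psi_t,\Psi_{ab}\ra,\qquad
\partial_t^2\la\Psi_a,\Psi_b\ra=2\la\Psi_{at},\Psi_{bt}\ra-2\la\Psi_{tt},\Psi_{ab}\ra .$$
Now $I$ contains every pair $a\leq b$. Thus the first expression vanishes at $t=0$ and the second vanishes identically, and $\Psi$ is isotropic.
\end{proof}

We can now remove the singularities, at the cost of keeping only one side.

\begin{lema}\label{oneside}
If an admissible $G$ has a singular extension near $u^0$, then it has a normal extension on a closed half ball centered at $(u^0,0)$ and contained in $t\geq0$ or in $t\leq0$.
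\end{lema}
\begin{proof}
Let $\Phi$ be the singular extension. By (c), $(u,t)\mapsto PG(u)+te$ is a local diffeomorphism. After an $s$-dependent change of the variable $u$ we may therefore write
$$P\Phi(u,s)=PG(u)+h(u,s)e,\qquad h(u,0)=0.$$
Near $(u^0,0)$ the slices $\Phi(\cdot,s)$ are admissible. For $s>0$, \eqref{flat} shows that the image of $d\Phi$ is one of the spaces $\Lambda^\pm$ of the slice. The sign $\sigma$ is constant by connectedness. By (c), $P\Phi$ is a local diffeomorphism for $s>0$, that is, $h_s\neq0$. Hence
$$\Psi(u,h(u,s))=\Phi(u,s),\qquad s\geq0,$$
defines a continuous map on a half ball, smooth and isotropic for $t\neq0$.

For each $s>0$, the map $(u,t)\mapsto\Psi(u,h(u,s)+t)$ is a normal extension of sign $\sigma$ of $\Phi(\cdot,s)$. By Lemma \ref{cauchy}(i) and the chain rule, each derivative of $\Psi$ at $(u,h(u,s))$ is a fixed continuous function of finite jets of $\Phi(\cdot,s)$ and $h(\cdot,s)$ at $u$. So all derivatives of $\Psi$ extend continuously to $t=0$, where $\Psi_t=\zeta^\sigma$.
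\end{proof}

\subsection{The DMZ system}

Next we show that normal extensions have conjugate directions. The equations below are a moving frame form of those in \cite{Ca2} and \cite{Gu}.

The two normal extensions of $\hat F_0$ are $\hat\Psi_0$ and a reparametrization of its mirror image. Let $\mathcal O'$ be a sufficiently small neighborhood of their $2$-jets at the origin.

\begin{lema}\label{dmz}
An isotropic map $\Psi(u,t)$ with $2$-jets in $\mathcal O'$ has a complex frame $E_0,\ldots,E_k$, given by analytic functions on $\mathcal O'$, such that $E_0$ is real, $E_2=\bar E_1$, and $E_it\neq0$ for $i=0,1,2$. Moreover, for $X_i=E_i\Psi$ there are functions $a_{ij}$ satisfying, for distinct indices,
\begin{gather}
E_jX_i=a_{ij}X_i+2a_{ji}X_j,\qquad [E_i,E_j]=a_{ij}E_i-a_{ji}E_j,\label{dmz1}\\
E_la_{ji}=a_{il}a_{ji}+2a_{li}a_{jl}-2a_{jl}a_{ji}.\label{dmz2}
\end{gather}
\end{lema}
\begin{proof}
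Here $W$ has rank $k+1$. At each of the two model jets fix the real vectors $Y=\sum E_i$ and $Y'=\sum c_iE_i$, using the frame \eqref{modelframe}, with distinct $c_i$. For nearby jets $\beta(Y,\cdot)$ is an isomorphism, and we define $L$ by $\beta(Y,LZ)=\beta(Y',Z)$. Pairing with $\beta(Y,\cdot)$ shows that $L$ is a rational function of the products of second derivatives of $\Psi$. At the model its eigenvalues are the $c_i$, so they remain simple. By flatness,
$$\la\beta(LZ,Z'),\beta(Y,Z'')\ra=\la\beta(Y',Z),\beta(Z',Z'')\ra$$
is symmetric in $Z,Z'$. Hence $\beta(LZ,Z')=\beta(Z,LZ')$, and the eigenvectors $E_i$ of $L$ diagonalize $\beta$. Normalize them, close to the model frame, so that $N_i=E_iX_i$ has the same square $\pm1$ as in the model. This gives the first assertion.

For $i\neq j$ the vector $E_jX_i$ is tangent, while the $N_i$ are independent modulo $T$. For distinct $i,j,l$ consider
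\begin{equation}\label{comm}
E_lE_jX_i-E_jE_lX_i=[E_l,E_j]X_i .
\end{equation}
Modulo $T$, its three terms are multiples of $N_l$, $N_j$ and $N_i$. The coefficient of $N_l$ is the $X_l$-component of $E_jX_i$, which must therefore vanish. So $E_jX_i=a_{ij}X_i+b_{ij}X_j$, and
$$[E_j,E_i]=(a_{ij}-b_{ji})E_i+(b_{ij}-a_{ji})E_j.$$
Then $E_jN_i=E_iE_jX_i+[E_j,E_i]X_i\equiv(2a_{ij}-b_{ji})N_i$ modulo $T$. Since $\la N_i,N_i\ra=\pm1$, we get $b_{ji}=2a_{ij}$. This proves \eqref{dmz1}, and \eqref{dmz2} is the $X_j$-component of \eqref{comm}.
\end{proof}

For the products $\hat\Psi^\pm$ of Lemma \ref{cauchy}(ii), the fields $E_0,E_1,E_2$ are those of the first factor. So they, and the $a_{ij}$ with $i,j\leq2$, involve only $(z,t)$.

\subsection{Stability under a prescribed bound}

We first fix the class of surfaces and the countably many extension problems that we need to obstruct.

Take $m\geq4$ such that, in Lemma \ref{cauchy}(i), the $4$-jet of the extension depends only on the $m$-jet of $G$. Choose a closed disc $D\subseteq\C$ and an interval $J$, both centered at $0$, and $\varepsilon_0>0$. Set
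$$\mathcal F=\{F:D\to V_0\text{ isotropic}:\ \|F-F_0\|_{C^m(D)}<\varepsilon_0\}.$$
We take $D,J,\varepsilon_0$ so small that, for $F\in\mathcal F$, the map $\hat F$ is admissible on $D\times J^{k-2}$ and the $2$-jets that Lemma \ref{cauchy}(i) assigns to both signs lie in $\mathcal O'$.

\begin{defn}
A \emph{test} is a triple $(\sigma,H,R)$. Here $\sigma$ is a sign, $R$ is a positive integer, and $H$ is a closed half ball in $t\geq0$ or $t\leq0$ with rational radius, rational center $(u^0,0)$ and base in the interior of $D\times J^{k-2}$. We say that $F\in\mathcal F$ \emph{passes} the test if $\hat F$ has a normal extension of sign $\sigma$ on $H$ with $C^4$-norm at most $R$.
\end{defn}

Until the end of this section we fix a test, and a surface $F\in\mathcal F$ that is analytic near a closed disc $D_*\subseteq D$ whose interior contains $z^0=u^0_1+\ii u^0_2$. Let $\Psi^\pm$ be its analytic extensions over $D_*$, and put $\Psi=\hat\Psi^\sigma$. Constants may depend on $F$ and on the test. In the proofs we translate $u^0$ to the origin and, reversing $t$ if necessary, take $H$ in $t\geq0$.

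\begin{prop}\label{stable}
There are a half ball $H'\subseteq H$, with the same center, and a constant $C$ with the following property. If $F'\in\mathcal F$ passes the test with an extension $\Psi'$, and $\delta\geq\|F'-F\|_{C^m(D)}$ is positive and small enough, then
$$\int_{H'}|d\Psi'-d\Psi|^2\leq C\delta^{3/2}.$$
\end{prop}
\begin{proof}
By Lemma \ref{cauchy}(i), the $4$-jets of $\Psi$ and $\Psi'$ differ by $O(\delta)$ along $t=0$ near the origin. By the bound $R$, the $2$-jets of both maps then stay in a fixed compact subset of $\mathcal O'$ on a fixed smaller half ball. There Lemma \ref{dmz} applies to both.

Let $\mathcal U$ be the list of all $a_{ij}$ and all components of the $X_i$ for $\Psi$. Let $\mathcal U'$ be the same list for $\Psi'$, and $w=\mathcal U'-\mathcal U$. Both lists are bounded in $C^1$, and $w^0(u)=w(u,0)$ is $O(\delta)$ in $C^1$. The differentials of $P\Psi=P\hat F+te$ and $P\Psi'=P\hat F'+te$ are invertible and differ by $O(\delta)$. Since $PX_i=d(P\Psi)E_i$ and $X_i=d\Psi\,E_i$, we get
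\begin{equation}\label{frames}
|E'_i-E_i|+|d\Psi'-d\Psi|\leq C(|w|+\delta).
\end{equation}

Each entry $\mathcal U_\alpha$ carries at most two frame indices. So \eqref{dmz1} and \eqref{dmz2} give $l=l(\alpha)\in\{0,1,2\}$ and a polynomial $Q_\alpha$ with $E_l\,\mathcal U_\alpha=Q_\alpha(\mathcal U)$ and $E'_l\,\mathcal U'_\alpha=Q_\alpha(\mathcal U')$. Subtracting and using \eqref{frames},
\begin{equation}\label{diffineq}
|E_{l(\alpha)}(w-w^0)_\alpha|\leq C(|w-w^0|+\delta).
\end{equation}

Let $\rho=t+|u|^2$. By Lemma \ref{dmz}, the fields $E_0,E_1,E_2$ satisfy the hypotheses of Lemma \ref{carleman}. Fix a weight $\phi=\exp(-\kappa\rho)$ that works for the three of them. Take a small $r>0$ and a cutoff $\chi$ that equals $1$ on $[0,r]$ and $0$ on $[2r,\infty)$. The function $v=\chi(\rho)(w-w^0)$, extended by zero to $t<0$, is Lipschitz with small compact support.

Define $A>0$ by $\exp(-\kappa r)=1-4A$. Apply Lemma \ref{carleman} to each $v_\alpha$, add, and use \eqref{diffineq}. For large $\mu$ the term in $|v|^2$ on the right is absorbed, and we obtain
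$$\int \exp(2\mu\phi)|v|^2\leq C\big(\delta^2\exp(2\mu)+\exp(2\mu(1-4A))\big).$$
Choose $H'$ inside $\{\phi\geq1-A\}$. Then
$$\int_{H'}|w-w^0|^2\leq C\big(\delta^2\exp(2A\mu)+\exp(-6A\mu)\big).$$
Now take $\mu$ with $\exp(-4A\mu)=\delta$, and use \eqref{frames}.
\end{proof}

\subsection{Obstructing an extension}

We move $F$ inside its extension of the \emph{opposite} sign $-\sigma$. The exponent $3/2>1$ above allows us to neglect the nonlinear terms.

Fix a cutoff $\chi_*(z)$ supported in the interior of $D_*$ and equal to $1$ near $z^0$.

\begin{prop}\label{unstable}
There is a real affine function $\ell(z)$ with the following property. For an integer $K>3m+2$ set
$$h_\lambda=\lambda^{-K}\chi_*\cos(\lambda\ell),\qquad F_\lambda(z)=\Psi^{-\sigma}(z,h_\lambda(z)),$$
with $F_\lambda=F$ outside $D_*$. If $\lambda$ is large enough, then no $F'\in\mathcal F$ with $\|F'-F_\lambda\|_{C^m(D)}\leq\lambda^{-2K}$ passes the test.
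\end{prop}
\begin{proof}
Let $E_i,X_i,a_{ij}$ belong to $\Psi$. For $\omega=(\omega_0,\omega_1,\omega_2)$ and $\{i,j,l\}=\{0,1,2\}$ set
$$(\mathcal L\omega)_l=E_i\omega_j+E_j\omega_i-3a_{ij}\omega_i-3a_{ji}\omega_j .$$
This operator acts only in $(z,t)$ and has the form considered in Lemma \ref{wkb}. Take $\ell$ from that lemma.

Suppose that, for arbitrarily large $\lambda$, some $F'$ as in the statement passes the test with an extension $\Psi'$. Put $\eta=\Psi'-\Psi$ and $\omega_i=\la\eta,X_i\ra$. Since both maps are isotropic,
$$\la E_i\eta,X_j\ra+\la X_i,E_j\eta\ra=-\la E_i\eta,E_j\eta\ra .$$
By \eqref{dmz1}, the left hand side is $(\mathcal L\omega)_l$. We have $\|F'-F\|_{C^m}=O(\lambda^{m-K})$, so Proposition \ref{stable} and $K>3m+2$ give
\begin{equation}\label{interior}
\int_{H'}|\mathcal L\omega|=O(\lambda^{3(m-K)/2})=o(\lambda^{-K-1}).
\end{equation}
Along $t=0$ near the origin, $\eta=\lambda^{-K}\cos(\lambda\ell)\zeta^{-\sigma}+O(\lambda^{-2K})$. Also $X_i\equiv\nu_i\Psi_t$ modulo the tangent space of $\hat F$, where $\nu_i=E_it$. Hence
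\begin{equation}\label{boundary}
\omega|_{t=0}=\lambda^{-K}\cos(\lambda\ell)\,\la\zeta^{-\sigma},\Psi_t\ra\,\nu+O(\lambda^{-2K}),\qquad \la\zeta^{-\sigma},\Psi_t\ra\neq0 .
\end{equation}

Take $\psi_\lambda$ from Lemma \ref{wkb} with $N=K+2$, and let $\psi=\chi_1(z,t)\chi_2(u_3,\ldots,u_k)\psi_\lambda$. Here $\chi_1,\chi_2\geq0$ are cutoffs equal to $1$ near the origin, with small supports independent of $\lambda$. In $t\geq0$ the function $\psi_\lambda$ is exponentially small wherever $d\chi_1\neq0$, and $\chi_2$ commutes with $\mathcal L$. So $\psi=O(1)$ and $\mathcal L^{\top}\psi=O(\lambda^{-K-2})$ on $H'$. Since $\omega$ is bounded, Green's formula and \eqref{interior} yield
\begin{equation}\label{green}
\int_{t=0}\psi^{\top}\mathsf M(\nu)\,\omega=\int_{H'}\big((\mathcal L^{\top}\psi)^{\top}\omega-\psi^{\top}\mathcal L\omega\big)=o(\lambda^{-K-1}).
\end{equation}

On the other hand, insert \eqref{boundary} in the left hand side and integrate in $u_3,\ldots,u_k$. The result is
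$$\lambda^{-K}\int_\C \exp(-\lambda|z|^2)\big(1+\exp(2\ii\lambda\ell)\big)\,c(z)\,du_1du_2+O(\lambda^{-K-2}),$$
where $c$ is a fixed smooth function with compact support, and $c(0)\neq0$ by Lemma \ref{wkb}. Rescale $z$ by $\sqrt\lambda$. As $\ell\neq0$, the oscillating term contributes $o(\lambda^{-1})$ to the integral. So the expression equals $\lambda^{-K-1}(\pi c(0)+o(1))$, which contradicts \eqref{green}.
\end{proof}

\section{Compact examples in low codimension}\label{compact}

In this section we apply Proposition \ref{unstable} to all tests in turn and prove Theorem \ref{main}. Each perturbation takes place inside an isotropic three-manifold, and so the successive steps fit into a single isotropic homotopy.

\begin{prop}\label{zigzag}
Let $D'$ be an open disc concentric with $D$ and of smaller radius, and let $0<\varepsilon<\varepsilon_0$. There is a smooth isotropic map $\Phi:D\times\R\to V_0$ with $\|\Phi-F_0\|_{C^m}\leq\varepsilon$ such that:
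\begin{enumerate}
\item[\rm(i)] $\Phi(z,s)=F_0(z)$ if $s\leq0$ or if $z$ is near $\partial D$;
\item[\rm(ii)] $\Phi(z,s)=F_\infty(z)$ for $s\geq1$, where $F_\infty\in\mathcal F$ and $\hat F_\infty$ is strongly genuine on the interior of $D'\times J^{k-2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Enumerate as $(\sigma_j,H_j,R_j)$, $j\geq1$, the tests with $z^0\in D'$. Take closed concentric discs $D=D_0\supset D_1\supset\cdots\supset D'$ with strictly decreasing radii. Let $\chi_j$ be supported in the interior of $D_{j-1}$ and equal to $1$ near $D_j$. Put $s_j=1-2^{-j}$, and let $\theta_j:\R\to[0,1]$ be smooth, equal to $0$ for $s\leq s_{j-1}$ and to $1$ for $s\geq s_j$.

We construct $F_j\in\mathcal F$, analytic near $D_j$, and numbers $\delta_j>0$, starting with $F_0$ and $\delta_0=\varepsilon$. Given $F_{j-1}$, let $\Psi_j$ be its analytic extension of sign $-\sigma_j$ over $D_{j-1}$. Apply Proposition \ref{unstable} to $F_{j-1}$ and the $j$-th test, with $\chi_*=\chi_j$ and $K=3m+2+j$. Set
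$$\Delta_j(z,s)=\Psi_j\big(z,\theta_j(s)h_\lambda(z)\big)-F_{j-1}(z),$$
extended by zero outside $D_{j-1}$. Since $h_\lambda\to0$ in $C^{m+j}$, we can take $\lambda$ so large that the conclusion of the proposition holds and
$$\|\Delta_j\|_{C^{m+j}(D\times\R)}\leq2^{-j}\min\{\delta_0,\ldots,\delta_{j-1}\}.$$
Let $F_j=F_\lambda=F_{j-1}+\Delta_j(\cdot,1)$ and $\delta_j=\lambda^{-2K}$. Then $F_j$ is isotropic, belongs to $\mathcal F$ and is analytic near $D_j$.

The series $\Phi=F_0+\sum_j\Delta_j$ converges in $C^\infty$, and satisfies (i) and the required bound. For $s_{j-1}\leq s\leq s_j$ it equals $F_{j-1}+\Delta_j$, which factors through the isotropic map $\Psi_j$ over $D_{j-1}$ and equals $F_{j-1}$ elsewhere. For $s\geq1$ it equals $F_\infty=\lim F_j\in\mathcal F$. Hence $\Phi$ is isotropic.

Finally, $\|F_\infty-F_j\|_{C^m}\leq\delta_j$ for all $j$, so $F_\infty$ passes none of the listed tests. If $\hat F_\infty$ had a singular extension over an open subset of $D'\times J^{k-2}$, Lemma \ref{oneside} would give a normal extension on a half ball. Its restriction to a smaller rational half ball would pass one of these tests.
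\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=n-k=n-p-q+3$. For $x=(u_3,\ldots,u_k,y)\in\R^{k-2}\times\R^d=\R^{n-2}$, consider the isotropic immersion
$$\Gamma(x)=(\gamma(u_3),\ldots,\gamma(u_k),y,y).$$
Then $\mathcal G(z,x,t)=(\Psi_0(z,t),\Gamma(x))$ is an isotropic immersion of $\R^{n+1}$ in $V\oplus\R^{d,d}\cong\R^{n+p,n+q}$. Its two Euclidean components are embeddings on a neighborhood of the origin. Shrinking $D$, choose in this neighborhood a smooth convex sphere $M^n$ that contains a flat piece $D\times B\times\{0\}$, where $B\subseteq J^{n-2}$ is a small closed ball centered at $0$.

Let $s(x)$ be supported in the interior of $B$ and equal to $1$ on a smaller open ball $B'$. Define
$$(f,g)(z,x,0)=\big(\Phi(z,s(x)),\Gamma(x)\big)\quad\text{on }D\times B\times\{0\},\qquad (f,g)=\mathcal G\quad\text{on the rest of }M^n.$$
This map is smooth by Proposition \ref{zigzag}(i), and isotropic because $\Phi$ and $\Gamma$ are. For small $\varepsilon$ it is $C^1$-close to $\mathcal G|_M$. So $f$ and $g$ are embeddings, and they induce the same metric.

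On $U=D'\times B'\times\{0\}$ we have $(f,g)=(\hat F_\infty(u),y,y)$. This is strongly genuine by Proposition \ref{zigzag}(ii) and Lemma \ref{cylinder}. The $y$-directions are common rulings of dimension $d$. Conversely, a vector $Z$ tangent to a common ruling satisfies $\beta(Z,Z)=0$. The second derivatives of $\hat F_\infty$ indexed by $I$ are independent modulo $T$ by (a), and the other mixed ones vanish. So $Z$ has no $u$-component.

For the last assertion, note that translations in $t$ act on $\Psi_0$ by affine isometries of $V_0$. Take for $M^n$ the boundary of a thin convex body with two flat pieces $D\times B\times\{0\}$ and $D\times B\times\{t_0\}$ that carry almost all of its volume. Take $D'$ and $B'$ almost as large as $D$ and $B$, and perform the modification on both pieces, with $\varepsilon$ chosen last.
\end{proof}

\begin{remark}
The proof of Lemma \ref{cauchy}(ii) also works for formal power series in $t$ with smooth coefficients. So, by Borel's lemma, $f|_U$ and $g|_U$ extend to immersions of an $(n+1)$-manifold whose metrics agree to infinite order along $U$. This is why the examples are not detected by flat bilinear forms.
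\end{remark}

\begin{remark}
The examples pass to round spheres by Pogorelov's map \cite{Po}. For $(x,y)\in\R^{a,b}$ and $Q=|y|^2-|x|^2$, the vectors $(1+Q/4,x)$ and $(1-Q/4,y)$ have the same nonzero length. Dividing by it gives a conformal local diffeomorphism from $\R^{a,b}$ to $\mathbb S^a\times\mathbb S^b$, endowed with the difference of the round metrics. It preserves isotropic maps and singular extensions. Hence compact pairs in $\mathbb S^{n+p}$ and $\mathbb S^{n+q}$ can also be strongly genuine on an open set for all $p,q,n$ as in Theorem \ref{main}.
\end{remark}

\section{Compact examples in the critical codimension}\label{crit}

Here we prove Theorem \ref{critical} by repeatedly rotating a pair of surfaces. We use the theorem of Bobenko, Hoffmann and Sageman-Furnas \cite{BHS} that there are two non-congruent real analytic immersions $T^2\to\R^3$ with the same induced metric.

\begin{proof}[Proof of Theorem \ref{critical}]
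Suppose first that $p+q=n$, so that $T^\perp$ has rank $2n$. We construct an analytic isotropic immersion $F:T^n\to\R^{n+p,n+q}$ whose first and second derivatives span $T^\perp$ on an open dense set. There $\mathcal S(\beta)=W$, and Lemma \ref{definite} applies.

For $n=2$ take the pair above. If its second fundamental forms were linearly dependent everywhere, the Gauss equation would make them agree up to sign near a point of positive curvature. The immersions would then be congruent by analyticity. So the forms are independent on an open dense set.

For the inductive step write $F=(F^1,\varrho)$, where $\varrho$ is a coordinate of $f$, made positive by a translation. The closed curve
$$c(x)=\tfrac1{\sqrt3}(2\cos x,2\sin x,\cos 2x,\sin 2x)\in\R^{2,2}$$
satisfies $\la c,c\ra=1$ and $\la c',c'\ra=0$, and $c,c',c''$ are linearly independent. Hence $(F^1,\varrho\,c)$ is an isotropic immersion of $T^{n+1}$ with codimensions $(p,q+1)$. Its first and second derivatives span a space that contains a copy of the corresponding space of $F$, together with the two further directions $c'$ and $c''$. So this space has dimension $2n+2$ on an open dense set. Exchanging $f$ and $g$ gives the codimensions $(p+1,q)$ instead. Starting from $(1,1)$ we reach every pair $p,q\geq1$.

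If $p+q>n$, take the example with codimensions $(p,n-p)$ and compose $g$ with a linear inclusion in $\R^{n+q}$. Then $\mathcal S(\beta)^\perp$ is definite on an open dense set, and Lemma \ref{definite} applies again.
\end{proof}

\section{Appendix}

Both lemmas below are of a classical type; see \cite{Cal} and \cite{La}. We include proofs of the forms that we use.

\subsection{A Carleman estimate}

\begin{lema}\label{carleman}
Let $E$ be a smooth complex vector field near $0\in\R^{k+1}$ with $[E,\bar E]=aE+b\bar E$ for smooth $a,b$. Let $\rho$ be a real function with $E\rho(0)\neq0$. For every large $\kappa$, the weight $\phi=\exp(-\kappa\rho)$ satisfies
$$\mu\int \exp(2\mu\phi)|v|^2\leq C\int \exp(2\mu\phi)|Ev|^2$$
for all large $\mu$ and all Lipschitz $v$ with compact support in a fixed neighborhood of $0$.
\end{lema}
\begin{proof}
By density we may take $v$ smooth. Put $y=\exp(\mu\phi)v$ and $L=E-\mu E\phi$, so that $Ly=\exp(\mu\phi)Ev$. The $L^2$-adjoint is $L^*=-\bar E-\mu\bar E\phi-\operatorname{div}\bar E$. Hence
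\begin{align*}
[L^*,L]&=[E,\bar E]+\mu(E\bar E+\bar EE)\phi+O(1)\\
&=aL-bL^*+\mu\big((E\bar E+\bar EE)\phi+aE\phi-b\bar E\phi\big)+O(1),
\end{align*}
where $O(1)$ denotes functions independent of $\mu$. The coefficient of $\mu$ is $\phi\,(2\kappa^2|E\rho|^2+O(\kappa))$. For large $\kappa$ its real part is at least some $c>0$ near $0$. Therefore
$$\|Ly\|^2\geq\|L^*y\|^2+c\mu\|y\|^2-C\|y\|\big(\|Ly\|+\|L^*y\|+\|y\|\big).$$
For large $\mu$ this gives $\mu\|y\|^2\leq C\|Ly\|^2$.
\end{proof}

\subsection{Decaying asymptotic solutions}

Let $E_0,E_1,E_2$ be an analytic complex frame near the origin of $\C\times\R$, with coordinates $(z,t)$. Assume that $E_0$ is real, $E_2=\bar E_1$ and $\nu_i=E_it\neq0$. Let $\mathcal L$ be the sum of $\mathsf M(E_0,E_1,E_2)$ and an analytic matrix, where
$$\mathsf M(\xi)=\begin{pmatrix}0&\xi_2&\xi_1\\ \xi_2&0&\xi_0\\ \xi_1&\xi_0&0\end{pmatrix}.$$
Its formal transpose $\mathcal L^\top$ has principal part $-\mathsf M(E_0,E_1,E_2)$.

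\begin{lema}\label{wkb}
There are a real linear function $\ell(z)\neq0$ and an analytic function $\vartheta$ such that, near the origin,
$$\vartheta(z,0)=\ell(z)+\ii|z|^2,\qquad \im\vartheta\geq |z|^2+t/2\quad\text{for }t\geq0 .$$
Moreover, for every $N$ there are analytic $\C^3$-valued functions $b_0,\ldots,b_N$, with $b_0^{\top}\mathsf M(\nu)\nu\neq0$ at the origin, such that
$$\psi_\lambda=\exp(\ii\lambda\vartheta)\sum_{j=0}^N(\ii\lambda)^{-j}b_j$$
satisfies $\mathcal L^\top\psi_\lambda=O(\lambda^{-N})$ on a neighborhood of the origin in $t\geq0$.
\end{lema}
\begin{proof}
Write $E_i=\nu_i(\partial_t+Z_i)$ with $Z_it=0$. Then $Z_0$ is real and $Z_1=\bar Z_2\neq Z_2$. Choose $\ell$ with $\im(Z_2\ell)=-1$ at the origin, and solve $E_2\vartheta=0$ with the given initial value by the Cauchy-Kovalevskaya theorem. Then $\im\vartheta_t(0)=1$, which gives the inequality.

Put $\xi_i=E_i\vartheta$. At the origin $\xi_i/\nu_i=Z_i\ell-Z_2\ell$ has imaginary part $1$ for $i=0$ and $2$ for $i=1$. In particular $\xi_0\xi_1\neq0$. Since $\xi_2=0$, the symmetric matrix $\mathsf M(\xi)$ has rank two. Its kernel is spanned by $r=(\xi_0,-\xi_1,0)^\top$, and its image is $\{v:r^\top v=0\}$. Also
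$$r^\top\mathsf M(\nu)\nu=2\nu_0\nu_1\nu_2\Big(\frac{\xi_0}{\nu_0}-\frac{\xi_1}{\nu_1}\Big)\neq0\quad\text{at the origin}.$$

It suffices to solve $\mathsf M(\xi)b_0=0$ and $\mathsf M(\xi)b_{j+1}=\mathcal L^\top b_j$ for $j<N$, since then $\mathcal L^\top\psi_\lambda=(\ii\lambda)^{-N}\exp(\ii\lambda\vartheta)\mathcal L^\top b_N$. The equation for $b_{j+1}$ is solvable exactly when $r^\top\mathcal L^\top b_j=0$, and we are free to add a multiple $c_jr$ to $b_j$. We have
$$r^\top\mathcal L^\top(c_jr)=2\xi_0\xi_1\,E_2c_j+(r^\top\mathcal L^\top r)\,c_j .$$
So the solvability condition is a scalar analytic equation for $c_j$, for which $t=0$ is non-characteristic. We solve these equations successively, starting with $b_0=c_0r$ and $c_0|_{t=0}=1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BHS} A. I. Bobenko, T. Hoffmann and A. O. Sageman-Furnas: Compact Bonnet pairs: isometric tori with the same curvatures, Publ. Math. Inst. Hautes \'Etudes Sci. 142 (2025).

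\bibitem{Cal} A. P. Calder\'on: Uniqueness in the Cauchy problem for partial differential equations, Amer. J. Math. 80 (1958), 16--36.

\bibitem{Ca} \'E. Cartan: La d\'eformation des hypersurfaces dans l'espace euclidien r\'eel \`a $n$ dimensions, Bull. Soc. Math. France 44 (1916), 65--99.

\bibitem{Ca2} \'E. Cartan: Sur les vari\'et\'es de courbure constante d'un espace euclidien ou non-euclidien, Bull. Soc. Math. France 47 (1919), 125--160; 48 (1920), 132--208.

\bibitem{DF} M. Dajczer and L. Florit: Genuine deformations of submanifolds, Comm. Anal. Geom. 12 (2004), 1105--1129.

\bibitem{DFT} M. Dajczer, L. Florit and R. Tojeiro: On deformable hypersurfaces in space forms, Ann. Mat. Pura Appl. 174 (1998), 361--390.

\bibitem{DG} M. Dajczer and D. Gromoll: Isometric deformations of compact Euclidean submanifolds in codimension 2, Duke Math. J. 79 (1995), 605--618.

\bibitem{FG} L. Florit and F. Guimar\~aes: Singular genuine rigidity, Comment. Math. Helv. 95 (2020), 279--299; arXiv:1803.06395.

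\bibitem{Gu} D. Guajardo: Genuine deformations of Euclidean hypersurfaces in higher codimensions I, arXiv:2206.01241.

\bibitem{Ja} M. Janet: Sur la possibilit\'e de plonger un espace riemannien donn\'e dans un espace euclidien, Ann. Soc. Polon. Math. 5 (1926), 38--43.

\bibitem{Jo} F. John: Continuous dependence on data for solutions of partial differential equations with a prescribed bound, Comm. Pure Appl. Math. 13 (1960), 551--585.

\bibitem{La} P. D. Lax: Asymptotic solutions of oscillatory initial value problems, Duke Math. J. 24 (1957), 627--646.

\bibitem{Me} G. M\'etivier: Remarks on the well-posedness of the nonlinear Cauchy problem, Contemp. Math. 368 (2005), 337--356.

\bibitem{Mo} J. D. Moore: Submanifolds of constant positive curvature I, Duke Math. J. 44 (1977), 449--484.

\bibitem{Po} A. V. Pogorelov: Extrinsic geometry of convex surfaces, Transl. Math. Monographs 35, Amer. Math. Soc., 1973.

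\bibitem{Sa} R. Sacksteder: The rigidity of hypersurfaces, J. Math. Mech. 11 (1962), 929--940.

\bibitem{Sb} U. Sbrana: Sulle variet\`a ad $n-1$ dimensioni deformabili nello spazio euclideo ad $n$ dimensioni, Rend. Circ. Mat. Palermo 27 (1909), 1--45.

\end{thebibliography}

\end{document}
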